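\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1}.\ (#2)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Marks decahedra and Mackay icosahedra]{Optimality of the Marks decahedron and the Mackay icosahedron among multiply twinned crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider particles made of five or twenty twinned $\mathrm{FCC}$ grains. In 1983 Marks proposed that a modified Wulff construction yields constrained local minimizers of their surface energy. We prove this for the decahedral and the icosahedral shape in the strong faceting model, when $\gamma_{100}/\gamma_{111}\geq 5\sqrt3/8\approx 1.083$ and the twin energy is at most $\frac27\gamma_{111}$. For the same surface tensions we solve the global decahedral problem: the Marks decahedron is the only minimizer if the twin energy is below an explicit threshold, and the single crystal is the only minimizer above it. The icosahedral shape is the only global minimizer if the twin energy is small. As a consequence, we find the maximal number of contacts of $N$ atoms on the decahedral and icosahedral lattices up to $O(N^{1/3})$, together with the limit shape of the maximizers.
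\end{abstract}

\keywords{Wulff shape, isoperimetric inequality, multiply twinned particles, crystallization, lattice systems}
\maketitle

\section{Introduction}

A classical question in the theory of crystals is which shape a given amount of matter takes at equilibrium. For a single crystal the answer is the Wulff shape \cite{Wulff,Taylor,FM}. Small particles of face-centered cubic ($\mathrm{FCC}$) materials, however, are often not single crystals. They consist of five grains arranged around a common axis, or of twenty grains arranged around a common point, with adjacent grains being mirror images of each other \cite{Mackay,Ino}. One speaks of decahedral and icosahedral \emph{multiply twinned particles}.

The standard prediction of their shape is the modified Wulff construction of Marks \cite{Marks83,Marks84}, see also the reviews \cite{MP,BDR}. One shares the energy of each twin boundary between the two adjacent grains, performs a Wulff construction in each grain, and assembles the pieces. This gives the \emph{Marks decahedron}, a non-convex polyhedron with five re-entrant notches, and the \emph{Mackay icosahedron}, which has small dents at its vertices if the twin energy is positive. Marks proposed that the shapes so obtained are constrained local minima of the total surface energy at fixed volume \cite{Marks83}.

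Wulff's theorem justifies the construction as long as the grains are required to have equal volumes. The difficulty is that mass can move from one grain to another. The axis may sit off-center, or leave the particle altogether, and the competition between centering and detwinning is still being studied by simulation \cite{Fasce}. The margins are small: for nearest-neighbor interactions the energy of the Marks decahedron is less than $2\%$ below that of the single crystal. To our knowledge, neither local nor global minimality had been proved without a constraint on the volumes of the grains.

In this paper we address both questions in the strong faceting model of \cite{Marks83}, in which the single crystal has only $\{111\}$ and $\{100\}$ facets, with surface tensions $\gamma_{111}$ and $\gamma_{100}$. We assume $\gamma_{100}/\gamma_{111}\geq5\sqrt3/8$, a range that contains the nearest-neighbor value $2/\sqrt3$. The grains of a competitor are arbitrary sets of finite perimeter, possibly empty. Theorem~\ref{thm:local} gives local minimality of both shapes. Theorem~\ref{thm:Dh}, our main result, determines all global minimizers of the decahedral problem for every twin energy $\gamma_{\mathrm t}$. There is exactly one transition, from the Marks decahedron to the single crystal, and off-center decahedra are never optimal. For the nearest-neighbor ratio the transition occurs at $\gamma_{\mathrm t}\approx0.0308\,\gamma_{111}$. Theorem~\ref{thm:Ih} gives global minimality of the icosahedral shape for small $\gamma_{\mathrm t}$; in this case we do not determine the threshold. As in the modified Wulff construction itself, the arrangement of the twin planes is given, and the elastic energy needed to close the gaps between the grains \cite{HM} is not included.

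The atomistic version of the problem asks for the maximal number of contacts among $N$ atoms on the decahedral or on the icosahedral lattice. Maximizing this number is a basic tool in the search for optimal clusters \cite{Northby,DW}, where the two shapes above are taken to be the optimal ones. Wulff shapes have been derived rigorously from atomistic models in the plane \cite{AFS} and on periodic lattices \cite{BE,CKL}. In particular, Cicalese, Kreutz and Leonardi \cite{CKL} identified the surface tension and the limit shape for the $\mathrm{FCC}$ lattice, where the maximal number of contacts is $6N-(7.559\ldots+o(1))N^{2/3}$, see also \cite{Strachan}. Multiply twinned lattices are not periodic, and these results do not cover them. In Theorem~\ref{thm:lattice} we show that the corresponding constants are $7.432\ldots$ and $6.722\ldots$, and that the maximizers converge to the Marks decahedron and to the Mackay icosahedron.

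Our starting point is Marks's observation that the twin energy may be shared unequally between two grains. Every such sharing gives a lower bound for the energy of every competitor, much as a paired calibration does \cite{LM}. We adapt the sharing to the volumes of the grains of the competitor by a topological argument. What remains is a finite-dimensional inequality between volumes of pieces of the Wulff shape, whose proof takes up most of the paper.

Section~\ref{sec:setting} introduces the model and states the results. The continuum theorems are proved in Section~\ref{sec:proofs} and the lattice theorem in Section~\ref{sec:lattice}. The latter relies on a compactness property of minimizing sequences, which we postpone to Section~\ref{sec:compact}.

\section{Setting and Notation}\label{sec:setting}

We write $|E|$ for the volume of $E\subset\R^3$. If $E$ has finite perimeter, $\partial^*E$ is its reduced boundary and $\nu$ its outer normal, see \cite{Maggi}. We set $a_+=\max\{a,0\}$. Let $L$ be a convex body with support function $h_L$. The Wulff inequality \cite{Taylor,FM} states that, for $0<|E|<\infty$,
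\begin{equation}\label{eq:wulff}
\int_{\partial^*E}h_L(\nu)\dd\Ha\geq3|L|^{1/3}|E|^{2/3},
\end{equation}
with equality if and only if $E$ is a translated dilate of $L$. Moreover, by \cite{FMP}, if $|E_k|\to|L|$ and the left-hand side for $E_k$ tends to $3|L|$, then $|E_k\triangle(x_k+L)|\to0$ for suitable $x_k\in\R^3$. Since $\int_{\partial^*E}\nu\dd\Ha=0$, the body $L$ need not contain the origin. Sets are identified up to null sets.

\subsection*{Definition of the decahedral and icosahedral spaces}
Let
\[
\ell_1(x)=-x_1+x_2+x_3,\qquad\ell_2(x)=x_1-x_2+x_3,\qquad\ell_3(x)=x_1+x_2-x_3,
\]
and let $q_1=\frac12(0,1,1)$, $q_2=\frac12(1,0,1)$, $q_3=\frac12(1,1,0)$ be the dual basis. Each of our two spaces $M$ is a union of $n$ copies of a cone $C$, called \emph{grains}, glued along their facets, called \emph{walls}.

In the \emph{decahedral} case, $n=5$ and $C=\{\ell_1,\ell_2\geq0\}$. For $j\in\Z/5\Z$ the wall $\{\ell_2=0\}$ of grain $j$ is glued to the wall $\{\ell_1=0\}$ of grain $j+1$ by exchanging $x_1$ and $x_2$. All grains share the axis $\R q_3$.

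In the \emph{icosahedral} case, $n=20$ and $C=\{\ell_1,\ell_2,\ell_3\geq0\}$. The grains are indexed by the faces $v$ of a regular icosahedron $I$ centered at the origin. Let $\Psi_v$ be a linear map sending $q_1,q_2,q_3$ to the vertices of $v$. We scale $I$ so that $|\det\Psi_v|=1$. A point $x$ of grain $v$ is glued to a point $y$ of grain $w$ if $\Psi_vx=\Psi_wy$. The edges of the grains form twelve half-axes.

In both cases the gluing maps are permutations of the coordinates. Two adjacent grains, unfolded across their common $\{111\}$ wall, are mirror images of each other.

\subsection*{Definition of the energy}
Throughout the paper $\lambda\in[\frac58,1]$ is fixed and $\tau\geq0$. The Wulff shape of the single crystal and its surface tension are
\[
W:=\{x\in\R^3\colon\|x\|_1\leq1,\ \|x\|_\infty\leq\lambda\},\qquad\varphi:=h_W .
\]
Thus $\gamma_{111}=1/\sqrt3$ and $\gamma_{100}=\lambda$. Values $\lambda>1$ would give the same $W$ as $\lambda=1$. The twin energy is $\gamma_{\mathrm t}:=2\tau\gamma_{111}$. We also put
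\[
\eta:=2\lambda-1\in[\tfrac14,1],\qquad\epsilon:=1-\eta\in[0,\tfrac34],
\]
so that $|W|=\frac43-\frac12\epsilon^3$.

A \emph{particle} is a set $E\subset M$ of positive and finite volume whose part $E_v\subset C$ in each grain $v$ has finite perimeter in $\R^3$. Its volume fractions are $\theta_v(E):=|E_v|/|E|$. For adjacent grains $v,w$, the twin boundary $\Gamma_{vw}$ is the part of their common wall that belongs to both $\partial^*E_v$ and $\partial^*E_w$. We define
\[
\F_\tau(E):=\sum_v\int_{\partial^*E_v}\varphi(\nu)\dd\Ha-(2\gamma_{111}-\gamma_{\mathrm t})\sum_{\{v,w\}}\Ha(\Gamma_{vw}).
\]
In words, a twin boundary costs $\gamma_{\mathrm t}$ per unit area and the remaining boundary costs $\varphi(\nu)$. Minimizing $\F_\tau$ at fixed volume amounts to minimizing the scale invariant ratio
\[
\Q_\tau(E):=\frac{\F_\tau(E)^3}{27|E|^2}.
\]
By a \emph{single Wulff crystal} we mean a translated dilate of $W$ contained in one grain. Its ratio is $|W|$.

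\subsection*{The modified Wulff crystal}
For $\tau\leq\frac17$ let $K_\tau\subset M$ be the particle whose part in every grain is
\[
S_\tau:=\big(W+\tau(1,1,1)\big)\cap C.
\]
This is the shape given by Marks's construction. A \emph{copy} of $K_\tau$ is a dilate of it, in the decahedral case possibly translated along the axis. We shall see that $\Q_\tau(K_\tau)=|K_\tau|$ and that
\begin{equation}\label{eq:volK}
|K_\tau|=\begin{cases}\frac54-\frac5{12}\epsilon^3+\frac{15}4(\tau+\tau^2)-\frac{25}{12}\tau^3&\text{(decahedral case),}\\[2pt]
\frac56\big((1+3\tau)^3-24\tau^3\big)&\text{(icosahedral case).}\end{cases}
\end{equation}

\begin{theorem}[Local minimality]\label{thm:local}
In both cases there is $\delta>0$ with the following property. If $\tau\in[0,\frac17]$ and $E$ is a particle with $|\theta_v(E)-\frac1n|\leq\delta$ for all $v$, then $\Q_\tau(E)\geq|K_\tau|$. Equality holds exactly for the copies of $K_\tau$.
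\end{theorem}

In particular, $K_\tau$ is a volume-constrained local minimizer with respect to the $L^1$ distance.

\begin{theorem}[Decahedral particles]\label{thm:Dh}
Let $\tau_*$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:taustar}
45\tau+45\tau^2-25\tau^3=1-\epsilon^3.
\end{equation}
Among all decahedral particles, the minimizers of $\Q_\tau$ are
\begin{itemize}
\item[i)] the copies of $K_\tau$, if $\tau<\tau_*$;
\item[ii)] the copies of $K_\tau$ and the single Wulff crystals, if $\tau=\tau_*$;
\item[iii)] the single Wulff crystals, if $\tau>\tau_*$.
\end{itemize}
\end{theorem}

\begin{theorem}[Icosahedral particles]\label{thm:Ih}
There is $\tau_0>0$ such that, for $\tau\in[0,\tau_0]$, the minimizers of $\Q_\tau$ among all icosahedral particles are the copies of $K_\tau$.
\end{theorem}

\subsection*{The atomistic problem}
Consider the $\mathrm{FCC}$ lattice $\Lambda=\{x\in\Z^3\colon x_1+x_2+x_3\text{ is even}\}$. The decahedral, respectively icosahedral, lattice $\mathcal L\subset M$ is the union of the copies of $\Lambda\cap C$. Two sites form a \emph{bond} if they lie in a common grain at distance $\sqrt2$. Every site, including those on walls and axes, belongs to twelve bonds. For a finite set $X\subset\mathcal L$, let $e(X)$ be the number of \emph{contacts}, that is, of bonds with both ends in $X$.

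\begin{theorem}\label{thm:lattice}
Let $\lambda=\frac23$ and $\alpha=108|K_0|$, so that $\alpha=365/3$ in the decahedral case and $\alpha=90$ in the icosahedral case.
\begin{itemize}
\item[i)] (Ground state energy) As $N\to\infty$,
\[
\max_{\#X=N}e(X)=6N-\tfrac32\alpha^{1/3}N^{2/3}+O(N^{1/3}).
\]
\item[ii)] (Limit shape) Let $X_N$ be maximizers and $r_N=(2N/|K_0|)^{1/3}$. Then, up to translations along the axis in the decahedral case, $\frac1N\sum_{x\in X_N}\delta_{x/r_N}$ converges weakly* to the uniform probability measure on $K_0$.
\end{itemize}
\end{theorem}

\section{Proof of Theorems \ref{thm:local}, \ref{thm:Dh} and \ref{thm:Ih}}\label{sec:proofs}

A \emph{flux} is a family of real numbers $\beta_{vw}=-\beta_{wv}$ indexed by the ordered pairs of adjacent grains. If $v(i)$ denotes the neighbor of $v$ across the wall $\{\ell_i=0\}$, we set
\[
W_v(\beta):=\{x\in W\colon\ell_i(x)\geq-\tau-\beta_{v\,v(i)}\text{ for every wall }i\}.
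\]
Note that $W_v(0)$ is a translate of $S_\tau$. The next lemma is Marks's decomposition \cite{Marks83}, read as a lower bound.

\begin{lemma}\label{lem:flux}
Let $E$ be a particle and $\tau\leq\frac17$.
\begin{itemize}
\item[(i)] Let $\beta$ be a flux such that $|W_v(\beta)|>0$ whenever $|E_v|>0$. Then, summing over these $v$,
\begin{equation}\label{eq:flux}
\F_\tau(E)\geq\sum_v\int_{\partial^*E_v}h_{W_v(\beta)}(\nu)\dd\Ha\geq3\sum_v|W_v(\beta)|^{1/3}|E_v|^{2/3}.
\end{equation}
In particular, if $|W_v(\beta)|=\mu\,\theta_v(E)$ for all $v$ and some $\mu>0$, then $\Q_\tau(E)\geq\mu$.
\item[(ii)] If $\theta_v(E)=\frac1n$ for all $v$, then $\Q_\tau(E)\geq|K_\tau|$, with equality exactly for the copies of $K_\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $W_v(\beta)\subset W$, we have $h_{W_v(\beta)}\leq\varphi$. On $\Gamma_{vw}$, the two integrands in the middle term of \eqref{eq:flux} add up to at most
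\[
\frac{\tau+\beta_{vw}}{\sqrt3}+\frac{\tau+\beta_{wv}}{\sqrt3}=\gamma_{\mathrm t}.
\]
This proves the first inequality in \eqref{eq:flux}, and the second one is \eqref{eq:wulff}.

For (ii) take $\beta=0$. Equality in the second inequality means that $E_v=x_v+rS_\tau$, with the same $r$ for all $v$. On the facets of $S_\tau$ that lie in a wall we have $h_{W_v(0)}=\tau/\sqrt3<\varphi$, and on the other facets $h_{W_v(0)}=\varphi$. Hence the first inequality is an equality if and only if the facets of $E_v$ of the former kind consist entirely of twin boundary. This holds exactly when $\ell_i(x_v)=0$ for every wall $i$ and all the $x_v$ coincide.
\end{proof}

To find suitable fluxes we use the following standard fact:
\begin{equation}\label{eq:onto}
\begin{gathered}\text{a continuous self-map of a simplex that maps}\\ \text{each facet into itself is onto.}\end{gathered}
\end{equation}
Indeed, its restriction to the boundary is linearly homotopic to the identity and so has degree one.

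\subsection*{The decahedral case}
We describe a flux by $c\in\R^5$, where $c_j=\beta_{j-1,j}$, and we put $d_j=c_{j+1}-c_j$. Use the coordinates $s=\ell_1(x)$, $t=-\ell_2(x)$, $w=x_1+x_2$, for which $\mathrm dx=\frac14\dd s\dd t\dd w$. Up to a null set, $W$ is given by $|s|,|t|\leq1$ and $|w|\leq\rho(s,t)$, where
\[
\rho(s,t):=\min\Big\{1-\frac{|s-t|}2,\ 2\lambda-\frac{|s+t|}2\Big\}\,\chi_{\{|s-t|\leq2\lambda\}}.
\]
We extend $\rho$ by zero outside $[-1,1]^2$. It satisfies $\rho(s,t)=\rho(t,s)=\rho(-s,-t)$ and, for $s,t\in[0,1]$,
\begin{equation}\label{eq:rho}
\begin{split}
\rho(s,t)&=1-\frac{s+t}2+\min\{s,t,\eta\},\\
\rho(s,-t)&=\Big(1-\frac{s+t}2\Big)\chi_{\{s+t\leq1+\eta\}}.
\end{split}
\end{equation}
Let $F(a,b)$ be the integral of $\rho$ over $\{s>a,\ t<b\}$. Then $2|W_j(c)|=F(c_j-\tau,c_{j+1}+\tau)$, and we study
\[
\Phi_\tau(c):=2\sum_j|W_j(c)|=\sum_jF(c_j-\tau,c_{j+1}+\tau).
\]
In the square $[-1,1]^2$, the function $\rho$ differs from $1-|s-t|/2$ only where $|s|,|t|\geq\eta$. Integration therefore gives, for $|a|,|b|\leq\eta$,
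\begin{equation}\label{eq:F}
F(a,b)=\frac12-\frac{\epsilon^3}6+\frac34(b-a)+\frac{a^2+b^2}4-ab+\frac{a^3-b^3-|a-b|^3}{12}.
\end{equation}
Since $\Phi_\tau(0)=2|K_\tau|$, this yields the first line of \eqref{eq:volK}. If $\max_j|c_j|+\tau\leq\eta$, it also yields
\begin{equation}\label{eq:Phi}
\Phi_\tau(c)-\Phi_\tau(0)=\frac12\sum_jd_j^2-\frac{1+\tau}2\sum_jc_j^2-\frac1{12}\sum_j\big(|d_j+2\tau|^3-8\tau^3\big).
\end{equation}

We call $c$ \emph{balanced of size $m$} if $\max_jc_j=m=-\min_jc_j$. We first minimize $\Phi_0$ among such vectors.

\begin{lemma}\label{lem:zero}
Let $c$ be balanced of size $m\leq1$ and let $u=(m-\eta)_+$. Then
\[
\Phi_0(c)-\Phi_0(0)\geq g(m):=\frac{m^2}2-\frac{m^3}3-\frac34\epsilon u^2+\frac7{12}u^3.
\]
\end{lemma}

\begin{proof}
We show in three steps that the minimum is attained at $(m,0,-m,0,m)$. With oriented integrals, set
\[
R(a,b):=\int_0^a\!\!\int_0^b\rho(s,t)\dd t\dd s,\qquad U(a):=R(a,1)+R(a,-1).
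\]
Then $R(a,b)=R(b,a)=R(-a,-b)$ and $U$ is even. Splitting the domain of integration gives $F(a,b)=F(0,0)+R(a,-1)+R(1,b)-R(a,b)$, and hence
\[
G(c):=\Phi_0(c)-\Phi_0(0)=\sum_jU(c_j)-\sum_jR(c_j,c_{j+1}).
\]

\step{1}{Reordering} The function $G$ is invariant under rotations and reflections of the indices. For $a_1,a_2,a_3\in[-m,m]$ we have
\[
G(m,-m,a_1,a_2,a_3)-G(m,a_1,-m,a_2,a_3)=\int_{a_2}^m\!\int_{-m}^{a_1}\rho(s,t)\dd t\dd s\geq0.
\]
This is the usual exchange argument for tours, cf.~\cite{Supnick}. We may thus assume that $c=(m,x,-m,-y,z)$ with $x,y,z\in[-m,m]$.

\step{2}{An identity} Define
\[
T(a):=U(a)-R(a,m)-R(a,-m)=\int_0^a\!\!\int_m^1\big(\rho(s,t)-\rho(s,-t)\big)\dd t\dd s.
\]
This function is even, and it is nonnegative by \eqref{eq:rho}. Moreover,
\[
\int_y^m\!\!\int_z^m\rho(s,-t)\dd t\dd s=R(y,-m)+R(z,-m)-R(m,-m)-R(z,-y).
\]
It follows that
\begin{equation}\label{eq:identity}
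G(c)=2U(m)+R(m,-m)+T(x)+T(y)+T(z)+\int_y^m\!\!\int_z^m\rho(s,-t)\dd t\dd s.
\end{equation}
The right-hand side does not increase if we replace $x$ by $0$, or a negative $y$ or $z$ by $0$. So let $x=0$ and $y,z\in[0,m]$.

\step{3}{Minimization in $y$ and $z$} By \eqref{eq:rho}, for $r\in[0,m]$,
\[
T'(r)=(1-m)\min\{r,\eta\}+\int_m^1\Big(1-\frac{r+t}2\Big)\chi_{\{r+t>1+\eta\}}\dd t.
\]
Therefore
\[
T''(r)=\begin{cases}1-m&\text{if }r<\eta,\\ (1-r)/2&\text{if }\eta<r<1+\eta-m,\\ -(1-m)/2&\text{if }r>1+\eta-m.\end{cases}
\]
In each case $T''(r)\leq\rho(r,-m)$. The function $\tilde T(r):=T(r_+)$ is of class $C^{1,1}$. Since $\rho(s,-t)$ is nonnegative and depends only on $s+t$ for $s,t\in[0,m]$, we get $\tilde T''(s+t-m)\leq\rho(s,-t)$ for almost all such $s,t$. Integrating,
\[
\int_y^m\!\!\int_z^m\rho(s,-t)\dd t\dd s\geq T(m)-T(y)-T(z)+\tilde T(y+z-m).
\]
Now \eqref{eq:identity} gives $G(c)\geq2U(m)+R(m,-m)+T(m)=3U(m)-R(m,m)$. The last expression equals $g(m)$, because \eqref{eq:rho} yields
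\[
U(m)=\frac{m^2}2-\frac{m^3}6-\frac{\epsilon u^2}4+\frac{u^3}{12},\qquad R(m,m)=m^2-\frac{m^3}6-\frac{u^3}3.\qedhere
\]
\end{proof}

We now include the twin energy. Put $D:=(1-\epsilon^3)/6$. By \eqref{eq:volK}, equation \eqref{eq:taustar} says that $|K_{\tau_*}|=|W|$, while $|K_\tau|<|W|$ for $\tau<\tau_*$. It also implies
\begin{equation}\label{eq:tausmall}
\tau_*\leq\frac{1-\epsilon^3}{45}=\frac{2D}{15}\leq\min\Big\{\frac1{45},\frac\eta{15}\Big\}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\tau\in[0,\tau_*]$ and let $c$ be balanced of size $m>0$.
\begin{itemize}
\item[(i)] If $m<1-\tau$, then $\Phi_\tau(c)>2|K_\tau|$.
\item[(ii)] If $m\geq1-\tau$, then $\Phi_\tau(c)\geq2|W|$. If equality holds and $\tau>0$, then only one of the sets $W_j(c)$ has positive volume.
\end{itemize}
\end{lemma}

\begin{proof}
We treat large, small and intermediate sizes in turn.

\step{1}{Large $m$} Let $m\geq1-\tau$. Relabel cyclically so that $c_0=-m$ and $c_k=m$ with $1\leq k\leq4$. Let $P(a)$ be the integral of $\rho$ over $\{s<a\}$. By symmetry $F(a,b)\geq P(b)-P(a)$, so
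\[
\Phi_\tau(c)\geq P(m+\tau)-P(-m-\tau)+\sum_{0<j<k}\big(P(c_j+\tau)-P(c_j-\tau)\big)\geq2|W|.
\]
If equality holds and $\tau>0$, then $|c_j|\geq1+\tau$ for $0<j<k$. Hence $c_j\leq\tau-1$ and $c_{j+1}\geq1-\tau$ for some $j$. Then $W_j(c)=W$, and the other four sets are null. This proves (ii).

\step{2}{Small $m$} Let $m\leq\min\{\frac12,\eta-\tau\}$. For $d\in\R$ and $h\geq0$ one has $|d+h|^3\leq|d|^3+3hd^2+3h^2d+h^3$. We use this with $h=2\tau$ in \eqref{eq:Phi}. Since $\sum_jd_j=0$ and $|d_j|\leq2m$, Lemma~\ref{lem:zero} and \eqref{eq:tausmall} give
\[
\Phi_\tau(c)-\Phi_\tau(0)\geq g(m)-\frac\tau2\sum_j(c_j^2+d_j^2)\geq\frac{m^2}3-\frac{25m^2}{90}>0.
\]

\step{3}{Intermediate $m$} In the remaining case $m<1-\tau$ and, by \eqref{eq:tausmall},
\begin{equation}\label{eq:middle}
m>\tfrac12\qquad\text{or}\qquad m>\tfrac{14}{15}\eta.
\end{equation}
Let $r\in[0,\tau]$ and $\kappa(t):=\rho(m+r,-|t|)$. By \eqref{eq:rho}, $\rho(s,t)\geq\kappa(t)$ whenever $|s|\leq m+r$. Thus, for almost every $r$,
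\[
\frac{\mathrm d}{\mathrm dr}\Phi_r(c)\geq\sum_j\Big(\int_{-1}^{c_{j+1}}\kappa\dd t+\int_{c_j}^1\kappa\dd t\Big)=10\int_0^1\kappa\dd t=\frac{15}2-f(m+r),
\]
where $f(s):=5s+\frac52\big(\epsilon^2-(1-s)^2\big)_+$. The function $f$ is $9$-Lipschitz on $[0,1]$, and $\Phi_\tau(0)-\Phi_0(0)\leq\frac{15}2(\tau+\tau^2)$ by \eqref{eq:volK}. Together with Lemma~\ref{lem:zero}, this gives
\[
\Phi_\tau(c)-\Phi_\tau(0)\geq g(m)-\tau\big(f(m)+12\tau\big).
\]
As $\tau\leq\frac2{15}D$, it is enough to prove
\[
\text{(a)}\quad f(m)+12\tau<7m,\qquad\qquad\text{(b)}\quad g(m)\geq\tfrac{14}{15}Dm.
\]

\noindent\emph{Proof of \textup{(a)}.} We have $12\tau\leq\frac4{15}(1-\epsilon^3)$. If $m\leq\eta$, then $f(m)=5m$, and $2m>\frac7{15}$ by \eqref{eq:middle}. If $m>\eta$, the claim follows from
\[
\frac4{15}(1-\epsilon^3)+\frac52\epsilon^2\leq\frac{37}{240}+\frac{45}{32}<\frac85\leq2m+\frac52(1-m)^2,
\]
where we used that the first expression increases with $\epsilon\in[0,\frac34]$.

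\noindent\emph{Proof of \textup{(b)}.} If $m\leq\eta$, the claim reads $m(3-2m)\geq\frac{14}{15}(1-\epsilon^3)$. For $m\geq\frac12$ the left-hand side is at least $1$. For $m\geq\frac{14}{15}\eta$ it is at least $\frac{14}{15}\eta(3-2\eta)$, and $1-\epsilon^3=\eta(3-3\eta+\eta^2)\leq\eta(3-2\eta)$.

If $m>\eta$, put $p=1-m\in[0,\epsilon]$. Substituting $u=\epsilon-p$, we find
\[
H:=g(m)-\frac{14}{15}Dm=\frac{(1-\epsilon^3)(1+14p)}{90}-\frac{\epsilon^2p}4-\Big(\frac12-\epsilon\Big)p^2-\frac{p^3}4.
\]
For fixed $p$ this is concave in $\epsilon\in[p,\frac34]$, so it suffices to check the endpoints. The value $\epsilon=p$ is the case $m=\eta$ treated above. For $\epsilon=\frac34$,
\[
5760H=37-292p+1440p^2(1-p).
\]
If $p\leq\frac12$, this is at least $37-292p+720p^2$, which has negative discriminant. If $\frac12\leq p\leq\frac34$, then $p(1-p)\geq\frac3{16}$, so it is at least $37-22p>0$. This proves (b), and with it (i).
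\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dh}]
Assume first that $\tau\leq\tau_*$. Each point $d$ of the simplex $\{d_j\geq-4,\ \sum_jd_j=0\}$ is the difference vector of a unique balanced $c$, which depends continuously on $d$. If $d_j=-4$, then $c_j\geq2$ or $c_{j+1}\leq-2$, so $W_j(c)$ is empty. By Lemma~\ref{lem:key}, $\Phi_\tau(c)>0$. Hence \eqref{eq:onto} applies to the map $d\mapsto(2|W_j(c)|/\Phi_\tau(c))_j$. For every particle $E$ we thus find, in a fixed compact set, a balanced $c$ with
\begin{equation}\label{eq:choice}
|W_j(c)|=\tfrac12\Phi_\tau(c)\,\theta_j(E)\qquad\text{for all }j.
\end{equation}
Lemmas~\ref{lem:flux}(i) and~\ref{lem:key} give $\Q_\tau(E)\geq\frac12\Phi_\tau(c)\geq|K_\tau|$.

If equality holds, there are two possibilities. Either $c=0$, and then $E$ is a copy of $K_\tau$ by Lemma~\ref{lem:flux}(ii). Or $\tau=\tau_*$ and $E$ lies in one grain, and then $E$ is a single Wulff crystal by \eqref{eq:wulff}. This proves i) and ii).

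If $\tau>\tau_*$, then $\Q_\tau(E)\geq\Q_{\tau_*}(E)\geq|W|$, and the first inequality is strict when the twin boundaries have positive area. So iii) follows from ii).
\end{proof}

\subsection*{The icosahedral case}
Here we use fluxes of the form $\beta_{vw}=\psi_v-\psi_w$, and we write $W_v(\psi)$ for the corresponding sets. Note that $|K_0|=|I|$.

\begin{lemma}\label{lem:fractions}
In both the decahedral and the icosahedral case, for every $\delta>0$ there is $\delta'>0$ such that $\Q_0(E)\leq|K_0|+\delta'$ implies $|\theta_v(E)-\frac1n|\leq\delta$ for all $v$.
\end{lemma}

\begin{proof}
In the decahedral case this follows from \eqref{eq:choice} by compactness, since $\Phi_0(c)>2|K_0|$ for every balanced $c\neq0$. We turn to the icosahedral case, with $\tau=0$.

\step{1}{An icosahedron inside $W$} Let $\sigma=(\sqrt5-1)/2$. If $abc$ and $a'bc$ are adjacent faces of $I$, then $a'=\sigma(b+c)-a$. The twelve vertices of $J:=\Psi_v^{-1}(I)$ are therefore the points $\pm q_i$ and the permutations of $\pm(\sigma,\frac{\sigma-1}2,\frac{\sigma-1}2)$. All of them satisfy $\|x\|_1=1$ and $\|x\|_\infty\leq\sigma<\frac58$. Hence $J\subset W$.

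\step{2}{Choice of the flux} Let $\xi_v$ be the linear function equal to $1/(2-2\sigma)$ on the face $v$. Evaluating at the vertices of $v$ shows that $\xi_v-\xi_{v(i)}=\ell_i\circ\Psi_v^{-1}$. As in \cite{AHA}, we partition $I$ into the convex cells
\[
L_v(\psi):=\{p\in I\colon\xi_v(p)+\psi_v\geq\xi_w(p)+\psi_w\text{ for all }w\}.
\]
By Step 1,
\begin{equation}\label{eq:cell}
\Psi_v^{-1}(L_v(\psi))\subset J\cap W_v(\psi).
\end{equation}
Let $\psi$ range over the simplex $\{\psi_v\geq0,\ \sum_v\psi_v=A\}$, with $A$ so large that $L_v(\psi)$ is empty when $\psi_v=0$. By \eqref{eq:onto}, for every particle $E$ there is such a $\psi$ with $|L_v(\psi)|=\theta_v(E)|I|$ for all $v$. Rescale $E$ so that $|E|=|I|$. Then \eqref{eq:flux} and \eqref{eq:cell} give
\[
\tfrac13\F_0(E)\geq B(\psi):=\sum_v|W_v(\psi)|^{1/3}|L_v(\psi)|^{2/3}\geq|I|.
\]

\step{3}{Strictness} Since $B$ is continuous on a compact set, it remains to show that $B(\psi)>|I|$ unless $\psi$ is constant. If $\psi$ is not constant, it attains its maximum at some $v$ that has a neighbor with a smaller value, say $v(1)$. The cell $L_v(\psi)$ contains the pyramid over the face $v$ with apex $0$, so it has positive volume. For small $r>0$ the point $(\frac12+2r,\frac14-r,\frac14-r)$ belongs to $W_v(\psi)$. It lies in the plane of the face $q_1q_2q_3$ of $J$ but has $\ell_1<0$, so it does not belong to $J$. By \eqref{eq:cell} and convexity, $|W_v(\psi)|>|L_v(\psi)|>0$. Hence $B(\psi)>|I|$.
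\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We exhibit an $(n-1)$-dimensional space of fluxes on which, for $\tau\in[0,\frac17]$ and $\beta$ near $0$, the volumes $|W_v(\beta)|$ are $C^2$ functions of $(\beta,\tau)$ with two properties:
\begin{itemize}
\item[(a)] their sum has a nondegenerate local minimum at $\beta=0$;
\item[(b)] the differential of $\beta\mapsto(|W_v(\beta)|)_v$ at $0$ is an isomorphism onto the space of vectors with zero sum.
\end{itemize}
Granting this, the inverse function theorem and the compactness of $[0,\frac17]$ provide $\delta>0$ such that, for $E$ as in the statement, some flux $\beta$ satisfies $|W_v(\beta)|=\mu\,\theta_v(E)$ for all $v$, with $\mu>|K_\tau|$ unless $\beta=0$. The theorem then follows from Lemma~\ref{lem:flux}.

\step{1}{Decahedral case} Take the vectors $c$ with $\sum_jc_j=0$. By \eqref{eq:F}, the linear part of $|W_j(c)|$ is a positive multiple of $d_j$, which gives (b). The function \eqref{eq:Phi} has no linear part, and its quadratic part is
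\[
\frac{1-\tau}2\sum_jd_j^2-\frac{1+\tau}2\sum_jc_j^2.
\]
The smallest positive Laplace eigenvalue of the $5$-cycle is $\frac{5-\sqrt5}2>\frac43\geq\frac{1+\tau}{1-\tau}$. This gives (a).

\step{2}{Icosahedral case} Take the vectors $\psi$ with $\sum_v\psi_v=0$. Put $b_{v,i}=\psi_v-\psi_{v(i)}$ and $s_v=\sum_ib_{v,i}$, so that $s$ is the Laplacian of $\psi$ on the graph of the dodecahedron. For small $\psi$, the set $W_v(\psi)$ is the simplex $\{\ell_i\geq-\tau-b_{v,i},\ \sum_i\ell_i\leq1\}$ with the three disjoint corners $\{\ell_i>1\}$ removed. The other constraints defining $W$ are inactive, since $(1+\tau)/2<\lambda$. Therefore
\[
24|W_v(\psi)|=(1+3\tau+s_v)^3-\sum_{i<j}(b_{v,i}+b_{v,j}+2\tau)_+^3.
\]
This proves the second line of \eqref{eq:volK}. The linear part is $\big(3(1+3\tau)^2-24\tau^2\big)s_v$, which gives (b). The quadratic part of the sum over $v$ is
\[
3(1+3\tau)\sum_vs_v^2-6\tau\Big(\sum_vs_v^2+\sum_{v,i}b_{v,i}^2\Big).
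\]
The smallest positive Laplace eigenvalue of the dodecahedron is $3-\sqrt5>\frac23$, so $\sum_{v,i}b_{v,i}^2=2\sum_v\psi_vs_v\leq3\sum_vs_v^2$. The quadratic part is thus at least $(3-15\tau)\sum_vs_v^2$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ih}]
Take $\delta$ from Theorem~\ref{thm:local} and $\delta'$ from Lemma~\ref{lem:fractions}. Choose $\tau_0\in(0,\frac17]$ such that $|K_\tau|\leq|K_0|+\delta'$ for $\tau\leq\tau_0$. If $\Q_\tau(E)\leq|K_\tau|$, then also $\Q_0(E)\leq|K_0|+\delta'$. Hence Theorem~\ref{thm:local} applies to $E$ and shows that it is a copy of $K_\tau$.
\end{proof}

\section{Ground states on the decahedral and icosahedral lattices}\label{sec:lattice}

In this section $\lambda=\frac23$ and $\tau=0$, and we omit the index $\tau$. We have
\begin{equation}\label{eq:nn}
6\varphi(\nu)=\sum_{i<j}\big(|\nu_i+\nu_j|+|\nu_i-\nu_j|\big),
\end{equation}
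since both sides have cubic symmetry and equal $4\nu_1+2\nu_2$ for $\nu_1\geq\nu_2\geq\nu_3\geq0$. The right-hand side is the $\mathrm{FCC}$ surface tension found in \cite{CKL}.

We say that a bond is \emph{cut} by $X\subset\mathcal L$ if exactly one of its ends lies in $X$. The number of cut bonds is $b(X)=12\,\#X-2e(X)$.

\begin{lemma}\label{lem:interp}
For every finite nonempty $X\subset\mathcal L$ there is a particle $E$ with $3\F(E)\leq b(X)$ and with the following property. After removing mass $O(b(X))$ from the measure $2\sum_{x\in X}\delta_x$ and from the volume measure of $E$, one is obtained from the other by moving mass over distances at most $2$. In particular, $|E|=2\,\#X+O(b(X))$.
\end{lemma}

\begin{proof}
The planes on which $\ell_1$, $\ell_2$, $\ell_3$ or their sum is an even integer divide each grain into regular tetrahedra of volume $\frac13$ and regular octahedra of volume $\frac43$. The edges of these cells are the bonds. A bond on an axis lies in five tetrahedra and in no octahedron. Any other bond lies in two tetrahedra and two octahedra.

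\step{1}{Energy} We extend $\chi_X$ to a continuous function $u\colon M\to[0,1]$. On a tetrahedron, $u$ is affine. If the tetrahedron has $k$ cut edges, the integral of $6\varphi(\nabla u)$ over it is $\frac13k$ by \eqref{eq:nn}.

On an octahedron, $u$ is affine on each of the eight pyramids joining a face to the center. The value at the center is $0$ if at most one vertex is in $X$, it is $1$ if at least five are, and it is $\frac12$ otherwise. Let $k$ be the number of cut edges. If one or five vertices are in $X$, then $k=4$, and $6\varphi(\nabla u)$ equals $4$ on one half of the octahedron and $0$ on the other. If two, three or four vertices are in $X$, then $k\geq6$ and $\nabla u\in\{\pm\frac12\}^3$, so $6\varphi(\nabla u)=3$. In all cases the integral is at most $\frac23k$.

Summing over the cells gives $6\int_M\varphi(\nabla u)\dd x\leq2b(X)$. Since $u$ is continuous, its superlevel sets have equal traces on the two sides of each wall. By the coarea formula, some $E=\{u>t\}$ with $t\in(0,1)$ satisfies $3\F(E)\leq b(X)$.

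\step{2}{Mass} Distribute the volume of each cell equally among its vertices. Each site off the axes receives $8\cdot\frac1{12}+6\cdot\frac29=2$. A cell with no cut edge lies in $E$ if its vertices are in $X$, and is disjoint from $E$ otherwise. At most $5b(X)$ cells have a cut edge. It remains to count the sites of $X$ on the axes. From the sites of a given axis or half-axis issue disjoint parallel lattice rays within a wall, and each ray that starts in $X$ contains a cut bond. Hence there are at most $12b(X)$ such sites.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Statement i) is equivalent to
\begin{equation}\label{eq:cuts}
\min_{\#X=N}b(X)=9|K|r_N^2+O(r_N).
\end{equation}

\step{1}{Upper bound} Let $\|\cdot\|$ be the norm with unit ball $W$. Choose $t$ such that
\[
\#\{x\in\mathcal L\colon\|x\|<t\}<N\leq\#\{x\in\mathcal L\colon\|x\|\leq t\}.
\]
Then $t=r_N+O(1)$. In grain $v$, let $Y_v$ consist of the sites with $\|x\|<t$ and of an initial segment, in lexicographic order, of the sites with $\|x\|=t$. Lengthening these segments one site at a time, we can arrange that $X=\bigcup_vY_v$ has $N$ elements. There are only $O(t)$ wall sites of norm $t$. Up to an error $O(t)$ we may therefore count the cut bonds of each $Y_v$ within its own grain.

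Fix one of the twelve bond vectors $a$. By convexity, each lattice line parallel to $a$ meets $Y_v$ in consecutive sites. So it contains at most one $x\in Y_v$ with $x+a\in C\setminus Y_v$. If there is one, then $\|x\|\leq t\leq\|x+a\|$, and the line leaves $tS$ at a point of norm $t$. This point is either a wall site of norm $t$, or it lies on a facet $tZ$ of $tS$ that is not in a wall and whose normal satisfies $\langle a,\nu\rangle>0$. The number of lines through such a facet is $\frac12t^2\langle a,\nu\rangle\Ha(Z)+O(t)$. By \eqref{eq:nn}, $\frac12\sum_a\langle a,\nu\rangle_+=3\varphi(\nu)$. Consequently
\[
b(X)\leq3t^2\F(K)+O(t)=9|K|r_N^2+O(r_N).
\]

\step{2}{Lower bound} Let $X_N$ be a maximizer and let $E_N$ be the particle given by Lemma~\ref{lem:interp}. By Step 1, $|E_N|=|K|r_N^3+O(r_N^2)$. Theorems~\ref{thm:Dh} and~\ref{thm:Ih} yield
\[
b(X_N)\geq3\F(E_N)\geq9|K|^{1/3}|E_N|^{2/3}=9|K|r_N^2+O(r_N),
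\]
which proves \eqref{eq:cuts}.

\step{3}{Limit shape} By the previous steps, $|E_N/r_N|\to|K|$ and $\F(E_N/r_N)\to3|K|$. Proposition~\ref{prop:compact} below shows that $E_N/r_N\to K$ in $L^1$, up to translations along the axis in the decahedral case. Statement ii) now follows from Lemma~\ref{lem:interp}.
\end{proof}

\section{Compactness of minimizing sequences}\label{sec:compact}

We return to a general $\lambda\in[\frac58,1]$. We keep $\tau=0$ and continue to omit this index.

\begin{proposition}\label{prop:compact}
Let $E^k$ be particles with $|E^k|\to|K|$ and $\F(E^k)\to3|K|$. Then $|E^k\triangle K|\to0$, up to translations along the axis in the decahedral case.
\end{proposition}

\begin{proof}
We first determine the shape of the grains and then their position.

\step{1}{Shape of the grains} By Lemma~\ref{lem:fractions}, $|E_v^k|\to|S|$ for all $v$. Then \eqref{eq:flux} with $\beta=0$ and \eqref{eq:wulff} show that $\int_{\partial^*E_v^k}h_S(\nu)\dd\Ha\to3|S|$ for each $v$. By the stability of \eqref{eq:wulff}, there are points $x_v^k$ with $|E_v^k\triangle(x_v^k+S)|\to0$. Since $E_v^k\subset C$, we have $\liminf_k\ell_i(x_v^k)\geq0$ for every wall $i$.

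\step{2}{Localization of the energy} Let $\Sigma$ be the union of the facets of $S$ that do not lie in a wall, so that $\int_\Sigma\varphi(\nu)\dd\Ha=3|S|$. Fix $r>0$ and let $\Sigma_r$ be the open $r$-neighborhood of $\Sigma$. Let $A$ be open and relatively compact in $\Sigma_r\cap\operatorname{int}C$. For large $k$ the set $x_v^k+A$ lies in the interior of $C$, and by lower semicontinuity of the anisotropic perimeter
\[
\liminf_k\int_{\partial^*E_v^k\cap(x_v^k+A)}\varphi(\nu)\dd\Ha\geq\int_{\Sigma\cap A}\varphi(\nu)\dd\Ha.
\]
Letting $A$ increase and summing over $v$, we see that the sets $(x_v^k+\Sigma_r)\cap\operatorname{int}C$ asymptotically carry the whole energy $3|K|$. Hence the perimeter of $E^k$ in $M$ outside these sets tends to zero.

Away from the axes, $M$ is locally Euclidean. By the relative isoperimetric inequality, and since $r$ is arbitrary, we obtain the following along every subsequence: there are no Euclidean balls in $M$ of a fixed radius that stay at a fixed positive distance from all the sets $x_v^k+\Sigma$ and are asymptotically half filled by $E^k$.

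\step{3}{Position of the grains} Suppose that $\ell_i(x_v^k)$ stays above a positive constant along a subsequence. Let $p$ be a relative interior point of the facet $S\cap\{\ell_i=0\}$. Small balls centered at $x_v^k+p$ then contradict Step 2. Thus $\ell_i(x_v^k)\to0$ for all $v$ and all walls $i$, which concludes the proof in the icosahedral case.

In the decahedral case we may now take the points $x_j^k$ on the axis. Suppose that $|x_j^k-x_{j+1}^k|$ stays above a positive constant along a subsequence. The facets of $x_j^k+S$ and $x_{j+1}^k+S$ on the common wall are translates of one convex polygon. So the first contains a point at a fixed positive distance from its own relative boundary and from the second. Small balls centered at these points again contradict Step 2. Hence $x_j^k-x_{j+1}^k\to0$ for all $j$, and the claim follows.
\end{proof}

\end{document}
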